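\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ff}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\gcld}{gcld}

\begin{document}
\title{Proper Linear Differential Rational Parametrizations\\ and Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Fu and Li that a linear differential rational parametrization is proper exactly when its differential resultant is nonzero and has the largest possible order in each variable. We first show that properness means that one square linear system is nonsingular along the parametrization. We then observe that the order conditions say that the two denominators do not vanish at the solution of this system. The proof uses only determinants, the Leibniz rule and division of linear differential operators.
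\end{abstract}

\section{Introduction}

A rational parametrization of a curve is proper if the parameter can be recovered rationally from the coordinates. For algebraic curves, resultants both decide properness and produce the implicit equation; an account is given by Sendra, Winkler and P\'erez-D\'iaz \cite{SWP}.

For differential rational parametric equations, Gao \cite{Gao} solved these two problems with characteristic sets. Resultants of linear differential operators were studied by Berkovich and Tsirulik \cite{BT} and by Chardin \cite{Chardin}, and Carr\`a-Ferro \cite{CF} gave matrix formulae for differential polynomials. Rueda and Sendra \cite{RS} applied such formulae to linear differential \emph{polynomial} parametrizations. For plane curves in that setting, properness is equivalent to the nonvanishing of the resultant.

Once denominators are allowed, nonvanishing is no longer enough. Let $P_i/Q_i$ $(i=1,2)$ be reduced quotients of linear differential polynomials in $u$, of orders $m_i\geq0$, and let $R$ be the differential resultant of $xQ_1-P_1$ and $yQ_2-P_2$. The main theorem of Fu and Li \cite[Theorem 4.10]{FL} states that $(P_1/Q_1,P_2/Q_2)$ is proper if and only if $R\neq0$, $\ord_xR=m_2$ and $\ord_yR=m_1$. Theirs is the only proof known to us. For necessity, it combines an order theorem for the implicit equation, a Wronskian lemma on right divisors, and Chardin's theorem. For sufficiency, it tracks orders through a differential remainder sequence, builds an auxiliary prime differential ideal, and appeals to a second properness criterion that rests on the proof of the differential L\"uroth theorem.

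Here we prove the same theorem without these tools and without using the implicit equation. Differentiating the parametric equations gives $m_1+m_2$ linear equations in as many derivatives of $u$. Their determinant $S(x,y)$ is the homogeneous resultant of \cite{BT,Chardin,RS}. We show that properness is equivalent to $S$ remaining nonzero when the parametrization is substituted for $(x,y)$. The key step is then to solve the system as an ordinary linear system, with $x$ and $y$ left as indeterminates. The order conditions on $R$ allow us to evaluate the parametrization at this solution, and the evaluation undoes the substitution. So the substitution cannot kill $S$.

Three ingredients are borrowed, and all are proved below. The linearization in Section 2 is the K\"ahler differential of Johnson \cite{Johnson}, written as an operator. The dimension count in Lemma \ref{lm-relation} is one half of the classical Sylvester criterion for operators \cite{BT,Chardin}. The column operation in Lemma \ref{lm-lead} is used by Fu and Li for necessity \cite[Theorem 4.5]{FL}; we use it for sufficiency as well.

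The paper is arranged as follows. Section 2 fixes notation. Section 3 characterizes properness by means of $S$. Section 4 proves the main theorem and deduces the implicit equation. Section 5, which is not needed for the main theorem, gives a brief proof of the unirationality criterion of \cite{FL} for linear differential curves. Section 6 raises two questions.

\section{Basic notions and notation}

Let $(\ff,\delta)$ be an ordinary differential field of characteristic $0$, and let $x,y,u$ be differential indeterminates over $\ff$. As in \cite{Ritt}, braces denote differential polynomial rings and angle brackets denote differential fields. We write $g'=\delta g$ and $g^{(k)}=\delta^kg$. The order $\ord_xG$ is the largest $k$ such that $x^{(k)}$ occurs in $G$, or $-\infty$ if there is none.

\begin{definition}
A \emph{linear differential rational parametrization} is a pair
\[
\PP=(\xi_1,\xi_2)=(P_1/Q_1,\,P_2/Q_2)\in\ff\langle u\rangle^2\setminus\ff^2,
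\]
where $P_i,Q_i\in\ff\{u\}$ are coprime and have degree at most $1$. It is \emph{proper} if $\ff\langle\xi_1,\xi_2\rangle=\ff\langle u\rangle$.
\end{definition}

Until the end of Section 4, we fix such a pair with $m_i=\max\{\ord_uP_i,\ord_uQ_i\}\geq0$ for $i=1,2$. Thus $\xi_1,\xi_2\notin\ff$. If some $m_i$ is $0$, then $\xi_i$ is a M\"obius transform of $u$, and $\PP$ is proper. Put
\[
N=m_1+m_2,\qquad f_1=xQ_1-P_1,\qquad f_2=yQ_2-P_2 .
\]
Each $f_i^{(k)}$ has degree $1$ in $u,u',\ldots,u^{(m_i+k)}$, with coefficients in $\ff\{x,y\}$. Its coefficient $c_i$ of $u^{(m_i+k)}$ does not depend on $k$. In particular,
\[
T=\big(f_1,f_1',\ldots,f_1^{(m_2-1)},\ f_2,f_2',\ldots,f_2^{(m_1-1)}\big)
\]
is a system of $N$ linear equations, in general inhomogeneous, in the $N$ unknowns $u,\ldots,u^{(N-1)}$.

\begin{definition}
The \emph{differential resultant} $R$ of $f_1,f_2$ is the determinant of the coefficient matrix of the $N+2$ polynomials $f_1^{(m_2)},\ldots,f_1,f_2^{(m_1)},\ldots,f_2$ with respect to $u^{(N)},\ldots,u,1$. The \emph{homogeneous resultant} $S$ is the determinant of the coefficient matrix of $T$ with respect to $u^{(N-1)},\ldots,u$, with $S=1$ if $N=0$.
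\end{definition}

Both lie in $\ff\{x,y\}$, and the entries of the matrices show that
\begin{equation}\label{eq-orders}
\ord_xR\leq m_2,\quad \ord_yR\leq m_1,\qquad \ord_xS<m_2,\quad \ord_yS<m_1 .
\end{equation}

For $G\in\ff\{x,y,u\}$, let $\overline G=G(\xi_1,\xi_2,u)\in\ff\langle u\rangle$. This substitution is a differential homomorphism, and it sends every $f_i^{(k)}$ to $0$. We have $\overline{c_i}\neq0$, because $c_i$ is a nonzero polynomial over $\ff$ of degree at most $1$ in $x$ or in $y$, and $\xi_i\notin\ff$.

Finally, let $\DD=\ff\langle u\rangle[\delta]$ be the ring of linear differential operators. Degrees in $\delta$ add under multiplication, so $\DD$ is a domain. For $L\neq0$, division by $L$ shows that the left module $\DD/\DD L$ has dimension $\deg L$ over $\ff\langle u\rangle$. Write $\partial_k=\partial/\partial u^{(k)}$ and $\partial_{-1}=0$. The \emph{linearization} of $g\in\ff\langle u\rangle$ is
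\[
\ell(g)=\sum_{k\geq0}(\partial_kg)\,\delta^k\in\DD .
\]
The map $\ell$ is $\ff$-linear and satisfies
\begin{equation}\label{eq-ell}
\ell(u)=1,\qquad \ell(gh)=g\,\ell(h)+h\,\ell(g),\qquad \ell(g')=\delta\,\ell(g).
\end{equation}
The last rule restates $\partial_k\delta-\delta\partial_k=\partial_{k-1}$, which holds because both sides are derivations that agree on $\ff$ and on every $u^{(j)}$.

\section{Proper parametrizations and the homogeneous resultant}

In this section, we show that $\overline S$ decides properness. Applying $\ell$ to $P_i=\xi_iQ_i$, we may set
\[
L_i=\xi_i\,\ell(Q_i)-\ell(P_i)=-Q_i\,\ell(\xi_i).
\]
The operator $L_i$ has degree $m_i$, with leading coefficient $\overline{c_i}$. Up to a term free of $u$, the polynomial $f_1$ is the operator $x\,\ell(Q_1)-\ell(P_1)$ applied to $u$, and similarly for $f_2$. Hence the rows of the determinant $\overline S$ are the coefficient vectors of
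\begin{equation}\label{eq-rows}
L_1,\ \delta L_1,\ \ldots,\ \delta^{m_2-1}L_1,\qquad L_2,\ \delta L_2,\ \ldots,\ \delta^{m_1-1}L_2 .
\end{equation}

\begin{lemma}\label{lm-relation}
Suppose $\PP$ is proper. If $U,V\in\DD$ satisfy $UL_1+VL_2=0$ and $\deg U<m_2$, then $U=V=0$.
\end{lemma}

\begin{proof}
Let $I=\DD L_1+\DD L_2$. By (\ref{eq-ell}), the elements $g$ with $\ell(g)\in I$ form a differential subfield of $\ff\langle u\rangle$. It contains $\ff$, $\xi_1$ and $\xi_2$, hence also $u$. Thus $1\in I$, so the class of $L_1$ generates the module $\DD/\DD L_2$. Since $U$ kills this class, $\DD/\DD L_2$ is a quotient of $\DD/\DD U$. If $U\neq0$, comparing dimensions gives $m_2\leq\deg U$, which is false. So $U=0$, and then $V=0$.
\end{proof}

\begin{prop}\label{prop-S}
$\PP$ is proper if and only if $\overline S\neq0$.
\end{prop}

\begin{proof}
Both statements hold if $N=0$, so let $N\geq1$. If $\PP$ is proper, the operators (\ref{eq-rows}) are linearly independent over $\ff\langle u\rangle$ by Lemma \ref{lm-relation}, so $\overline S\neq0$. Conversely, substitute $\PP$ for $(x,y)$ in the coefficients of $T$. The result is a linear system over $\ff\langle\xi_1,\xi_2\rangle$ with determinant $\overline S$, and $(u,\ldots,u^{(N-1)})$ solves it. If $\overline S\neq0$, Cramer's rule gives $u\in\ff\langle\xi_1,\xi_2\rangle$.
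\end{proof}

\section{The properness criterion and the implicitization problem}

We now relate $S$ to $R$. The variable $x^{(m_2)}$ occurs in only one row of the determinant $R$, and it occurs there linearly. So $R$ has degree at most $1$ in $x^{(m_2)}$, and likewise in $y^{(m_1)}$. Put
\[
R_1=\partial R/\partial x^{(m_2)},\qquad R_2=\partial R/\partial y^{(m_1)} .
\]

\begin{lemma}\label{lm-lead}
In the polynomial ring $\ff\{x,y\}[u,\ldots,u^{(N)}]$, we have
\[
R_1\equiv\pm\,c_2SQ_1 \mod \big(T,f_2^{(m_1)}\big),\qquad
R_2\equiv\pm\,c_1SQ_2 \mod \big(T,f_1^{(m_2)}\big).
\]
\end{lemma}

\begin{proof}
The coefficient of $x^{(m_2)}$ in $f_1^{(m_2)}$ is $Q_1$. So, up to sign, $R_1$ is the determinant of the coefficient matrix of $Q_1,f_2^{(m_1)},T$. For each $k$, add $u^{(k)}$ times the column of $u^{(k)}$ to the last column. The last column then lists the polynomials $Q_1,f_2^{(m_1)},T$ themselves, and all but $Q_1$ lie in the ideal. In the minor complementary to the entry $Q_1$, the column of $u^{(N)}$ has just one nonzero entry, namely $c_2$ in the row of $f_2^{(m_1)}$. That minor is therefore $c_2S$. The second congruence is symmetric.
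\end{proof}

We can now prove the main theorem.

\begin{theorem}[Fu and Li]\label{th-main}
Let $\PP=(P_1/Q_1,P_2/Q_2)$ be a linear differential rational parametrization whose components have orders $m_1,m_2\geq0$, and let $R$ be the differential resultant of $xQ_1-P_1$ and $yQ_2-P_2$. Then $\PP$ is proper if and only if
\[
R\neq0,\qquad \ord_xR=m_2,\qquad \ord_yR=m_1 .
\]
\end{theorem}

\begin{proof}
By (\ref{eq-orders}), the three conditions together say that $R_1\neq0$ and $R_2\neq0$.

``$\Rightarrow$'': By Lemma \ref{lm-lead}, $\overline{R_1}=\pm\overline{c_2}\,\overline S\,Q_1$ and $\overline{R_2}=\pm\overline{c_1}\,\overline S\,Q_2$. Both are nonzero by Proposition \ref{prop-S}.

``$\Leftarrow$'': We may assume $m_1,m_2\geq1$, since otherwise $\PP$ is proper. Then $Q_1$ and $Q_2$ involve only $u,\ldots,u^{(N-1)}$. Let $K=\ff\langle x,y\rangle$.

\emph{Step 1: $S\neq0$.} Since $R\neq0$, the $N+2$ polynomials defining $R$ are linearly independent over $K$. If $S=0$, some nontrivial $K$-linear combination of $T$ lies in $K$. It is nonzero by independence, so we may scale it to equal $1$. Differentiating gives a linear relation among the $N+2$ polynomials. This relation is nontrivial: if $f_i^{(k)}$ is the highest derivative of $f_i$ used in the combination, then its coefficient becomes that of $f_i^{(k+1)}$. This is a contradiction.

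\emph{Step 2: the denominators do not vanish at the solution of $T$.} By Step 1, the linear system $T=0$ has a solution $t=(t_0,\ldots,t_{N-1})\in K^N$. We write $G(t)$ for the purely algebraic substitution $u^{(k)}\mapsto t_k$; no relation between $t_k'$ and $t_{k+1}$ is needed. Since $c_2\neq0$, we can extend $t$ by a value $t_N$ at which $f_2^{(m_1)}$ also vanishes. Lemma \ref{lm-lead} then gives $R_1=\pm c_2S\,Q_1(t)$, so $Q_1(t)\neq0$. Extending $t$ instead to a zero of $f_1^{(m_2)}$ gives $Q_2(t)\neq0$.

\emph{Step 3: evaluation at $t$ sends $\overline S$ back to $S$.} By Step 2, evaluation at $t$ is a ring homomorphism on $K[u,\ldots,u^{(N-1)},1/(Q_1Q_2)]$. For $k<m_2$, the Leibniz rule applied to $f_1=(x-\xi_1)Q_1$ gives the identity
\[
f_1^{(k)}=\sum_{j=0}^{k}\binom kj\big(x^{(j)}-\xi_1^{(j)}\big)\,Q_1^{(k-j)},
\]
in which every factor belongs to this ring. The left side vanishes at $t$, and $Q_1(t)\neq0$. Induction on $k$ therefore gives $\xi_1^{(k)}(t)=x^{(k)}$ for $k<m_2$. In the same way, $\xi_2^{(k)}(t)=y^{(k)}$ for $k<m_1$. By (\ref{eq-orders}), these are the only derivatives of $x$ and $y$ that can occur in $S$. Hence $\overline S(t)=S\neq0$. So $\overline S\neq0$, and $\PP$ is proper by Proposition \ref{prop-S}.
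\end{proof}

The following two parametrizations, both taken from \cite{FL}, illustrate the role of $t$.

\begin{example}
(1) For $\PP=(u',u'/u)$, we have $T=(x-u',\,yu-u')$, $S=-y$ and $R=x'y-xy'-xy^2$. The solution of $T$ is $t=(x/y,\,x)$. Neither denominator vanishes there, and $\PP$ is proper with inverse $u=x/y$.

(2) For $\xi_1=\xi_2=(u''+1)/u$, we have $S=\pm(x-y)^2$ and $t=(0,0,-1,0)$. The denominator $u$ vanishes at $t$, so $R_1=R_2=0$, although $R=\pm(x-y)^3$ is nonzero. Here $S\neq0$ but $\overline S=0$.
\end{example}

The implicitization result \cite[Corollary 4.6]{FL} follows quickly. For it, we recall a standard fact on general components \cite[Chapter II]{Ritt}. The elements of $\ff\{x,y\}$ that vanish at $\PP$ form the general component $\sat(A)$ of an irreducible differential polynomial $A$, the \emph{implicit equation} of $\PP$. Moreover, $A$ divides every element of $\sat(A)$ whose order is at most that of $A$.

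\begin{cor}
If $\PP$ is proper, then $\ord_xA=m_2$, $\ord_yA=m_1$, and $R=AB$ with $\ord_xB<m_2$ and $\ord_yB<m_1$.
\end{cor}

\begin{proof}
Suppose some nonzero $G\in\ff\{x,y\}$ has $\overline G=0$ and $\ord_xG<m_2$, and choose one of least total degree. By minimality, its nonzero partial derivatives do not vanish at $\PP$. So applying $\ell$ to $\overline G=0$ gives a nontrivial relation $U\ell(\xi_1)+V\ell(\xi_2)=0$ with $\deg U<m_2$. As $\ell(\xi_i)=-Q_i^{-1}L_i$, this contradicts Lemma \ref{lm-relation}. Thus $\ord_xA\geq m_2$, and symmetrically $\ord_yA\geq m_1$.

Next, $\overline R=0$, because its matrix kills the vector $(u^{(N)},\ldots,u,1)$. Hence $A$ divides $R$. The claims follow from (\ref{eq-orders}), since $R$ has degree $1$ in $x^{(m_2)}$ and in $y^{(m_1)}$.
\end{proof}

\section{Unirationality of linear differential curves}

A differential curve is \emph{unirational} if it has a generic point in $\ff\langle u\rangle^2$. Fu and Li also decide which linear curves are unirational \cite[Theorem 5.4]{FL}. Their argument uses the left Euclidean algorithm, and it becomes shorter if each division is read as a change of coordinates. We claim no novelty for this viewpoint, which is familiar from the equivalence of flatness and controllability for linear control systems \cite{FLMR}.

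\begin{theorem}[Fu and Li]
Let $F=D_1(x)+D_2(y)+a$, where $a\in\ff$ and $D_1,D_2\in\ff[\delta]$ are not both zero. The curve defined by the differential ideal $[F]$ is unirational if and only if the monic greatest common left divisor $\gcld(D_1,D_2)$ is $1$. In that case, it has a proper parametrization by linear differential polynomials.
\end{theorem}

\begin{proof}
If $D_2\neq0$, write $D_1=D_2E+D_3$ with $\deg D_3<\deg D_2$. Then
\[
F=D_2\big(y+E(x)\big)+D_3(x)+a,
\]
and $(x,y)\mapsto(y+E(x),x)$ is an invertible linear change of differential coordinates. Repeating this, we reach coordinates $(v,w)$ in which $F=D(v)+a$, where $D$ is a greatest common left divisor of $D_1$ and $D_2$.

If $\deg D=0$, the curve is the line $v=-a/D$. Then $(v,w)=(-a/D,u)$ gives the required parametrization.

If $d=\deg D>0$, suppose there is a generic point in $\ff\langle u\rangle^2$, and let $g$ be its $v$-coordinate. Applying $\ell$ to $D(g)+a=0$ gives $D\,\ell(g)=0$. So $\ell(g)=0$, whence $g\in\ff$ and $v-g\in[F]$. But the generators $F,F',\ldots$ of $[F]$ merely express $v^{(d)},v^{(d+1)},\ldots$ in terms of lower derivatives, so $v$ remains transcendental over $\ff$ modulo $[F]$. This is a contradiction.
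\end{proof}

\section{Problems for further study}

Linearity is essential when we recover $u$ by Cramer's rule. For instance, the improper parametrization $(2u'/u,u^2)$ of \cite[Remark 3.8]{FL} satisfies $1\in\DD\,\ell(\xi_1)+\DD\,\ell(\xi_2)$. It is natural to ask which determinantal condition should be added to this one to detect properness in higher degree.

Rueda and Sendra \cite{RS} treat $n$ linear polynomial equations in $n-1$ parameters. We do not know whether the three steps in the proof of Theorem \ref{th-main} extend to that setting when denominators are allowed.

\end{document}
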